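# On the Damping of a Fast Fermion in Hot QED through Order $e^5T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of the retarded Green's function of a heavy, fast fermion in a hot QED plasma is calculated three orders in $e$ beyond the known Bloch–Nordsieck result. The rate has no term of order $e^3T$. We obtain the terms of order $e^4T\ln e$, $e^4T$ and $e^5T$ analytically, with their full time dependence, and derive the corresponding self-consistency condition for the lifetime.

## I. Introduction

The damping rate of a fast charge in a hot QED plasma is logarithmically infrared divergent, because static magnetic fields are not screened [1]. Lebedev and Smilga [2] proposed that the rate cuts off its own divergence, but the divergence returns at the complex pole [3]. Baier and Kobes [4] avoided this difficulty with a model spectral function that has no pole on the physical sheet. They obtained $\gamma\simeq\alpha T\ln(1/e)$, where $\alpha=e^2/4\pi$.

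Blaizot and Iancu [5,6] then removed the need for a model by a Bloch–Nordsieck resummation. For velocity $v\to1$ they found

$$
|G^R(t)|\propto\exp\Big\{-\alpha Tt\,\big[\ln(\omega_pt)+0.12652\ldots+O(e)\big]\Big\},\qquad \omega_p=eT/3 . \tag{1}
$$

The same decay law follows from the dynamical renormalization group [7]. To our knowledge Eq. (1) is still the most accurate result. It leaves open the scale of the coupling, and its $O(e)$ uncertainty could exceed the computed constant at the physical value $e\simeq0.3$.

In the following we consider the heavy test fermion of Ref. [4] and determine the exponent up to an error of relative order $e^4$. We use three known ingredients: the Euclidean representation of light-like correlators of Caron-Huot [8], the static photon self-energy [9], and the hard scattering kernel of Arnold and Xiao [10]. The new steps are the resummation of the non-static modes, the evaluation of the hard contribution to the total rate, and their matching at finite time. The result is Eq. (28).

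We work in resummed perturbation theory, and remainders are estimated by power counting. All $O$ symbols are meant up to powers of logarithms.

## II. Retarded Green's Function near the Light Cone

The plasma contains photons and $N_f$ flavours of massless electrons at zero chemical potential. The test fermion has mass $M$, energy $E$, and velocity $v$ along the $z$ axis. As in Refs. [4,6], recoil is neglected. More precisely, we take $M\to\infty$ and then $v\to1$, both at fixed time $t$.

After the first limit the Green's function is a Wilson line [6],

$$
G^R(t)=i\theta(t)\,{\rm e}^{-iEt}\Big\langle {\rm T}\exp\Big[-ie\int_0^tds\;v^\mu A_\mu(s,vs\,\hat z)\Big]\Big\rangle ,\qquad v^\mu=(1,v\hat z). \tag{2}
$$

Here the average is taken in full thermal QED. We divide by the vacuum value, which removes the ultraviolet renormalization, and define the damping exponent

$$
F(t)=-\lim_{v\to1}\,\ln\big|G^R(t)/G^R_{T=0}(t)\big| . \tag{3}
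$$

The logarithm of Eq. (2) is a sum of cumulants of $A_\mu$. Only the second cumulant is needed, as shown in Sec. IV. In a covariant gauge it gives

$$
F(t)=e^2\int\frac{d^4q}{(2\pi)^4}\,\frac{1-\cos kt}{k^2}\,\coth\frac{q_0}{2T}\;{\rm Im}\,D\;-\;(T=0), \tag{4}
$$

where $k=vq_z-q_0$ and $D$ is the retarded photon propagator contracted with $v^\mu v^\nu$:

$$
D=\frac{v^2q_\perp^2}{\vec q^{\,2}}(D_T-D_L)-(1-v^2)D_L+\frac{k^2}{Q^2}\Big(\frac{\xi}{Q^2}-D_L\Big). \tag{5}
$$

We use $Q^2=\vec q^{\,2}-q_0^2$ and $D_{T,L}=1/(Q^2+\Pi_{T,L})$.

We now set $v=1$; the continuity of this limit is checked in Sec. IV. Following Ref. [8], we hold $k$ and $q_\perp$ fixed. The Fourier phase is then $q_0(x^0-z)-kz-\vec q_\perp\cdot\vec x_\perp$, and a retarded function vanishes for $x^0<z$. Hence $D$ is analytic in the upper half $q_0$ plane. It also decreases there faster than $1/q_0$. Closing the contour upwards for $D$ and downwards for the advanced function, we collect the poles of the hyperbolic cotangent:

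$$
F(t)=e^2\,{\cal I}_t\Big[\,T\sum_n\int\frac{d^2q_\perp}{(2\pi)^2}D_n\Big]-(T=0),\qquad
{\cal I}_t[f]\equiv\int\frac{dk}{2\pi}\frac{1-\cos kt}{k^2}f(k). \tag{6}
$$

With $\omega_n=2\pi nT$, the summand is

$$
D_n=\frac{q_\perp^2\,(D_T-D_L)}{q_\perp^2+(k+i\omega_n)^2}+\frac{k^2}{Q^2}\Big(\frac{\xi}{Q^2}-D_L\Big),\qquad
Q^2=q_\perp^2+k^2+2i\omega_nk . \tag{7}
$$

All the $k$ integrals that we need are

$$
{\cal I}_t[1]=\frac t2,\qquad
{\cal I}_t[\ln(k^2+b^2)]=t\,[\ln b+h'(bt)],\qquad
{\cal I}_t[\ln k^2]=-t\,[\ln t+\gamma_E-1], \tag{8}
$$

where $\gamma_E$ is Euler's constant. In terms of the exponential integral $E_1$,

$$
h(x)=\ln x+\gamma_E+1-{\rm e}^{-x}+(1+x)E_1(x),\qquad
h'(x)=E_1(x)+\frac{1-{\rm e}^{-x}}{x}, \tag{9}
$$

and $h(0)=0$. To derive Eq. (8), note that $\ln(1+b^2/k^2)$ is the Fourier transform of $(1-{\rm e}^{-b|s|})/|s|$. Therefore

$$
{\cal I}_t\Big[\ln\Big(1+\frac{b^2}{k^2}\Big)\Big]=\int_0^tds\,(t-s)\frac{1-{\rm e}^{-bs}}{s}=t\,[\ln bt+\gamma_E-1+h'(bt)] .
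$$

The condition ${\cal I}_t[\ln(k^2+b^2)]-t\ln b\to0$ for $b\to\infty$ then fixes the two logarithms separately.

## III. Damping Exponent at Leading Order

Before going to higher orders we collect what is known, in the present notation.

- At leading order only $n=0$ contributes, with $\Pi_T=0$ and $\Pi_L=m_D^2=N_fe^2T^2/3$. For $\xi=1$ one has $D_0=1/Q^2-1/(Q^2+m_D^2)$. At $k=0$ this is the sum rule of Aurenche, Gelis and Zaraket [11].

- Equation (8) then gives $F\simeq\alpha Tt\,[\ln m_Dt+\gamma_E-1]$. For $N_f=1$ this is Eq. (1), since $\frac12\ln3+\gamma_E-1=0.12652\ldots$

- In QCD the scattering kernel has corrections of relative order $g$, all proportional to the adjoint Casimir [8]. The absence of an $e^3T$ term in QED is therefore expected. The modes $n\neq0$, which enter at the next order, were not evaluated in Ref. [8].

- The unscreened kernel is known for all $q_\perp/T$ [10]. The interpolation used there to include screening is designed for leading order and does not give the $e^4T$ term of the total rate.

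- The exponent depends on the gauge [6]. This dependence can be given exactly, since only the explicit $\xi$ in Eq. (7) contributes. The integral $T\int dk\,d^2q_\perp\,{\rm e}^{ikt}/[(2\pi)^3Q^4]$ equals $-Tt/8\pi$ plus a constant for $n=0$, and $T{\rm e}^{(\omega_n-|\omega_n|)t}/8\pi|\omega_n|$ for $n\ne0$. Summing over $n$ and subtracting the vacuum gives

$$
F_\xi(t)=F_{\xi=1}(t)+(\xi-1)\frac{\alpha}{4\pi}\ln\frac{\sinh2\pi Tt}{2\pi Tt}. \tag{10}
$$

- The part of Eq. (10) that is linear in $t$ comes from the term $q_iq_j/q^4$ of the static propagator, at $q\sim1/t$. An infrared regulator in this term, as advocated in Ref. [6], removes it. Without a regulator, the constant in Eq. (1) belongs to $\xi=1$.

From now on $e$ is the $\overline{\rm MS}$ coupling at the scale

$$
\bar\mu=\pi T\,{\rm e}^{-\gamma_E}, \tag{11}
$$

and $\xi=1$ at that scale. The free propagator then gives $D_n=0$, so the vacuum subtraction in Eq. (6) matters only at $O(e^4)$. A gauge invariant form of the result is given in Sec. V.

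## IV. Static, Collinear and Hard Photons

We split the transverse integral at a scale $q_*$ with

$$
m_D^2,\;T/t\;\ll\;q_*^2\;\ll\;T^2 .
$$

Terms proportional to a nonzero power of $q_*$ cancel between the two ranges and are omitted. We keep the logarithms of $q_*$, whose cancellation will be a check.

**(i) Static photons: $n=0$, $q_\perp<q_*$.** The static self-energies at momentum $q\ll T$ are [9]

$$
\Pi_T=\epsilon\,q^2\ln\frac{\bar\mu^2{\rm e}^{2\gamma_E}}{\pi^2T^2},\qquad
\Pi_L=N_fe^2T^2\Big[\frac13-\frac{e^2}{8\pi^2}+\frac{e^3}{4\pi^3}\sqrt{\frac{N_f}3}\,\Big]+\Pi_T-\epsilon\,q^2 , \tag{12}
$$

where

$$
\epsilon\equiv\frac{N_fe^2}{12\pi^2}. \tag{13}
$$

The factors of $N_f$ follow by counting electron loops. The omitted terms are $O(e^4q^2,\,e^2q^4/T^2)$, and in $\Pi_L$ also $O(e^6T^2)$.

With the choice (11), $\Pi_T$ vanishes and Eq. (7) becomes

$$
D_0=\frac1{q_\perp^2+k^2}-\frac{1+\epsilon}{q_\perp^2+k^2+m_D^2}. \tag{14}
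$$

From here on $m_D$ denotes the screening mass including its corrections,

$$
m_D^2=\frac{N_fe^2T^2}{3}\Big[1+\frac{(2N_f-9)\,e^2}{24\pi^2}+\frac{\sqrt{3N_f}\;e^3}{4\pi^3}\Big]. \tag{15}
$$

The transverse integral of Eq. (14) is

$$
\frac1{4\pi}\big[(1+\epsilon)\ln(k^2+m_D^2)-\ln k^2-2\epsilon\ln q_*\big].
$$

Using Eq. (8) we obtain

$$
F_{\rm stat}=\alpha Tt\Big[\ln m_Dt+\gamma_E-1+(1+\epsilon)h'(m_Dt)-\epsilon\ln\frac{q_*}{m_D}\Big]. \tag{16}
$$

**(ii) Collinear photons: $n\ne0$, $q_\perp<q_*$.** In an ordinary Matsubara sum these modes are hard. In Eq. (7), however, $\omega_n^2$ has cancelled from $Q^2$. For $q_\perp\sim eT$ and $k\sim e^2T$ one has $Q^2\sim e^2T^2$, so every mode must be resummed.

We need the self-energies near the light cone. At one loop, the trace $2\Pi_T+\Pi_L$ equals $N_fe^2T^2/3$ plus a multiple of $e^2Q^2$ times the scalar bubble integral. Also $\Pi_L\propto Q^2\Pi_{00}/\vec q^{\,2}$. Both the bubble and $\Pi_{00}$ are at most logarithmic as $Q^2\to0$. Thus

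$$
\Pi_T=m_\infty^2+O(e^2Q^2,\,e^4T^2),\qquad \Pi_L=O(e^2Q^2),\qquad m_\infty^2=\frac{N_fe^2T^2}{6}. \tag{17}
$$

The estimate for higher loops rests on two known results. First, the asymptotic photon mass has no correction of relative order $e$, because it is proportional to a fermion condensate that has none [12]. Second, collinear multiple scattering, the Landau–Pomeranchuk–Migdal (LPM) effect, contributes $O(e^4T^2)$ [12,13]. Its coefficient grows like $|n|^{1/2}$, which leaves the sum below convergent.

With Eq. (17) and $Q^2\simeq q_\perp^2+2i\omega_nk$, the summand is

$$
D_n=\frac{m_\infty^2}{\omega_n^2}\,\frac{q_\perp^2}{Q^2(Q^2+m_\infty^2)}
=\frac{m_\infty^2}{\omega_n^2}\int_0^1dy\,\frac{q_\perp^2}{(q_\perp^2+2i\omega_nk+ym_\infty^2)^2}. \tag{18}
$$

We integrate over $q_\perp$ and combine $n$ with $-n$. Since $m_\infty^2/\omega_n^2=\epsilon/2n^2$, for $n>0$ this gives

$$
\int\frac{d^2q_\perp}{(2\pi)^2}(D_n+D_{-n})=\frac{\epsilon}{8\pi n^2}\int_0^1dy\Big[2\ln\frac{q_*^2}{2\omega_n}-2-\ln\Big(k^2+\frac{y^2m_\infty^4}{4\omega_n^2}\Big)\Big].
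$$

Applying Eq. (8) and integrating over $y$, we find

$$
F_{\rm coll}=\alpha Tt\,\epsilon\,\frac{\pi^2}{6}\ln\frac{q_*}{m_\infty}-\frac{\alpha}{\pi}H(\tau), \tag{19}
$$

where

$$
H(\tau)=\sum_{n=1}^\infty\frac1n\,h\Big(\frac\tau n\Big),\qquad \tau=\frac{m_\infty^2t}{4\pi T}=\frac{N_f\alpha Tt}{6}. \tag{20}
$$

Ref. [8] cautions that collinear quanta might make the limit $v\to1$ discontinuous at this order. We therefore repeat the calculation in real time at $v<1$.

The second term of Eq. (5) gives $1-v^2$ times the thermal part of a scalar propagator. That part is at most logarithmic on the light cone, so the term disappears in the limit. A discontinuity could otherwise arise only from frequencies $\omega\to\infty$ at fixed $k$.

For $\omega\gg m_\infty$, the pole of $D_T$ lies at $-k=(1-v)\omega+(q_\perp^2+m_\infty^2)/2\omega$. The pole of $D_L$ lies at the same point with $m_\infty=0$. We differentiate Eq. (4) twice and use

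$$
\int\frac{d^2q_\perp}{(2\pi)^2}\,q_\perp^2\,{\rm e}^{-itq_\perp^2/2\omega}=-\frac{\omega^2}{\pi t^2}.
$$

The two poles then contribute to $F''(t)$ the amount

$$
\frac{\alpha}{\pi t^2}\int\frac{d\omega}{\omega}\coth\frac{\omega}{2T}
\Big\{\cos[(1-v)\omega t]-\cos\Big[(1-v)\omega t+\frac{m_\infty^2t}{2\omega}\Big]\Big\}. \tag{21}
$$

The curly bracket is bounded by $m_\infty^2t/2\omega$ for every $v$. The integral thus converges uniformly at large $\omega$, and $v\to1$ may be taken inside it.

Now put $v=1$ and write $\coth(\omega/2T)=2T/\omega+\sum_{n\geq1}4T\omega/(\omega^2+\omega_n^2)$. The first term belongs to the static mode. The others, integrated with the variable $1/\omega$, give

$$
\frac{\alpha}{\pi t^2}\sum_{n\ge1}\frac{1-{\rm e}^{-\tau/n}}{n}.
$$

Since $h''(x)=-(1-{\rm e}^{-x})/x^2$, this is exactly the second derivative of Eq. (19).

**(iii) Hard photons: $q_\perp>q_*$.** Here one insertion of the one-loop self-energy suffices. We may also set $k=0$ in $D_n$. Indeed, this contribution is of order $e^4Tt$ and its only scale is $T$, so corrections in $k/T\sim1/Tt$ are $O(e^4)$.

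At $k=0$ one has $Q^2=q_\perp^2$. Returning to real frequencies, $T\sum_nD_n$ is then $1/q_\perp^4$ times the free current correlator, integrated along $q_z=q_0$. Writing $q=q_\perp$,

$$
T\sum_nD_n=\frac{e^2S(q)}{q^4},\qquad
S(q)=4N_f\int_0^\infty dx\int\frac{d^2p_\perp}{(2\pi)^3}\,n_F(p)\,[1-n_F(p')] . \tag{22}
$$

Here $n_F$ is the Fermi distribution and $x=p-p_z$ is conserved in the collision. The energies are given by $2p=x+p_\perp^2/x$ and $2p'=x+(\vec p_\perp+\vec q_\perp)^2/x$.

When both distributions are expanded in exponentials, the $p_\perp$ integral is Gaussian and the $x$ integral is a Bessel function. This gives the series of Arnold and Xiao [10],

$$
S(q)=S(\infty)-\frac{2N_fTq^2}{\pi^2}\sum_{j,l\geq1}(-1)^{j+l}\frac{jl}{(j+l)^3}\,K_2\Big(\frac{q\sqrt{jl}}{T}\Big). \tag{23}
$$

We need $F_{\rm hard}=\alpha e^2t\int_{q_*}^\infty dq\,S(q)/q^3$. For ${\rm Re}\,u>1$, integrating term by term gives

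$$
{\cal M}(u)\equiv\int_0^\infty dq\,q^{2u-3}[S(q)-S(\infty)]
=\frac{N_fT}{2\pi^2}\,\frac{(2T)^{2u}\,\Gamma(1+u)^2}{u(1-u)}\,\Omega(u), \tag{24}
$$

where

$$
\Omega(u)=\sum_{N\ge1}\frac{(-1)^N}{N^3}\sum_{j=1}^{N-1}[\,j(N-j)]^{1-u}.
$$

The inner sum has an asymptotic expansion in powers of $N$, and $\eta(z)=\sum_N(-1)^{N-1}N^{-z}$ is entire. Hence $\Omega$ is continued analytically by subtracting the leading powers and summing them with $\eta$.

The poles of ${\cal M}$ at $u=1$ and $u=0$ correspond to the first two terms of $S(q)=S(0)+S_2q^2+O(q^4)$. Write ${\cal M}(u)=S_2/2u+{\cal M}_0+O(u)$. Splitting the integral (24) at $q_*$ shows that

$$
\int_{q_*}^\infty\frac{dq}{q^3}\,S(q)={\cal M}_0-S_2\ln q_*+(\text{powers of }q_*).
$$

From $\sum_jj(N-j)=(N^3-N)/6$ we have $\Omega(0)=[\eta(2)-\eta(0)]/6=(\pi^2/6-1)/12$. Defining $\kappa=6\,\Omega'(0)$ and expanding Eq. (24) about $u=0$, we obtain

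$$
F_{\rm hard}=\alpha Tt\,\epsilon\Big[\Big(\frac{\pi^2}{6}-1\Big)\Big(\ln\frac{2T}{q_*}+\frac12-\gamma_E\Big)+\kappa\Big]. \tag{25}
$$

It remains to evaluate $\kappa=-12\sum_N(-1)^Nc_N$, understood by the same continuation, where $c_N=N^{-3}\sum_{j<N}j(N-j)\ln j$. The Euler–Maclaurin formula gives

$$
c_N=\frac{\ln N}{6}-\frac5{36}-\frac{\ln N}{12N^2}-\frac{\zeta'(-1)}{N^2}-\frac{\zeta(3)}{4\pi^2N^3}+r_N,
\qquad 0<\frac1{240N^4}-r_N<\frac1{3024N^6}. \tag{26}
$$

The bounds hold because all even derivatives of $j(N-j)\ln j$ from the fourth onwards are positive. Summing the explicit terms with $\eta$ leaves an absolutely convergent expression,

$$
\kappa=\eta'(2)-\ln\frac\pi2-\frac56-\pi^2\zeta'(-1)-\frac{9\,\zeta(3)^2}{4\pi^2}-12\sum_{N\geq1}(-1)^Nr_N=0.1640\ldots \tag{27}
$$

The closed terms add up to $0.11963$. Since $c_1=c_2=0$, Eq. (26) gives $r_1=0.0039162$ and $r_2=0.0002557$. For $N\ge3$ we replace $r_N$ by $1/240N^4$, which changes $\kappa$ by less than $10^{-5}$. The last term of Eq. (27) is then $+0.04440$.

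**(iv) Neglected contributions.** The terms omitted from Eq. (12) are of relative order $e^4$ at $q\sim eT$. The collinear and hard contributions begin at $e^4Tt$, and their corrections are of relative order $e^2$ or $1/Tt$. The error in the second cumulant is therefore $O(e^4,\,e^6Tt)$.

Odd cumulants vanish by Furry's theorem. The fourth cumulant contains an electron loop joined to the line by four photons. Its contribution to the rate has the form

$$
e^8T^3\sum_{n_1,n_2,n_3}\int(d^2q_\perp)^3\,(\text{four propagators})\;V,
$$

where $V$ is the dimensionless loop contracted with the photon polarizations. Hard momenta give $e^8T$. Momenta $q_\perp\sim eT$ give $e^6T\,V$, and there are two cases.

- If all four photons are static, the loop is local, and $V=O(1)$ for the vertex $A_0^4$. Magnetic photons couple through their field strength. Each costs a factor $q/T$, which also suppresses the region $q\ll eT$.

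- Otherwise at least two photons are non-static, by frequency conservation. For each of these $v^\mu=q^\mu/q_0+O(q_\perp/\omega_n)$, so current conservation supplies a factor $q_\perp/\omega_n$. The electrons may be collinear with these photons. Each static photon then brings a vertex and an energy denominator $\sim q_\perp^2/T$, which enhances $V$ by at most $T/q_\perp$. There are at most two static photons, so again $V=O(1)$.

Further static photons attached to a collinear loop each count as $e^2T$ times the formation time $1/e^2T$. This is the usual LPM series [13], which changes the coefficient of $e^6T$ but not the order. Other additions cost further powers of $e$. The higher cumulants thus lie within the error already stated.

## V. Result and Self-consistency Condition

We add Eqs. (16), (19) and (25). The coefficients of $\alpha Tt\,\epsilon\ln q_*$ are

$$
-1,\qquad \frac{\pi^2}{6},\qquad 1-\frac{\pi^2}{6}.
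$$

They were obtained independently, from the static self-energy, the asymptotic mass and the scattering kernel, and their sum vanishes. Using $m_D^2=2m_\infty^2$ in terms that already contain $\epsilon$, we find for $t\gg1/T$

$$
\boxed{\;F(t)=\alpha Tt\,\Big[\ln m_Dt+\gamma_E-1+\delta+(1+\epsilon)\,h'(m_Dt)\Big]-\frac{\alpha}{\pi}\,H\Big(\frac{N_f\alpha Tt}{6}\Big)+O(e^4,\,e^6Tt)\;} \tag{28}
$$

with

$$
\delta=\frac{N_fe^2}{12\pi^2}\Big[\Big(\frac{\pi^2}{6}-1\Big)\Big(\ln\frac{2T}{m_D}+\frac12-\gamma_E\Big)+\frac{\pi^2}{12}\ln2+\kappa\Big]. \tag{29}
$$

The coupling is taken at the scale (11). The quantities $h$, $\epsilon$, $m_D$, $H$ and $\kappa$ are given in Eqs. (9), (13), (15), (20) and (27).

The correction $\delta$ has a gauge invariant meaning. Consider a rectangular Wilson loop whose two long, light-like sides have transverse separation $r$. Its decay rate is

$$
\Gamma(r)=e^2T\sum_n\int\frac{d^2q_\perp}{(2\pi)^2}\,(1-\cos\vec q_\perp\!\cdot\vec r\,)\,D_n\big|_{k=0},
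$$

in which $\xi$ does not appear. For $m_Dr\gg1$ the cosine matters only in the massless term of Eq. (14), whose integral becomes $[\ln(q_*r/2)+\gamma_E]/2\pi$. The remaining integrals are those of Sec. IV at $k=0$. Hence

$$
\Gamma(r)=2\alpha T\Big[\ln\frac{m_Dr}{2}+\gamma_E+\delta\Big]+O(e^6T),\qquad m_Dr\gg1 . \tag{30}
$$

We can now return to the question of Refs. [2,4]. Define $\gamma$ as the inverse lifetime, $F(1/\gamma)=1$, in the gauge fixed in Sec. III. At this time $h'(m_Dt)=1/m_Dt$ up to exponentially small terms. Equation (28) becomes

$$
\gamma=\alpha T\;\frac{\ln(m_D/\gamma)+\gamma_E-1+\delta}{1-(1+\epsilon)\dfrac{\alpha T}{m_D}+\dfrac{\alpha}{\pi}H\Big(\dfrac{N_f\alpha T}{6\gamma}\Big)}\;\big[1+O(e^4)\big]. \tag{31}
$$

To leading logarithmic accuracy this is the condition $\gamma\simeq\alpha T\ln(eT/\gamma)$ of Ref. [4]. Here it follows without an ansatz for the spectral function and without a choice of mass shell. The term $\alpha T/m_D=O(e)$ in the denominator comes from a time-independent normalization of $G^R$, and does not affect the instantaneous rate at these times.

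## VI. Time Dependence and Discussion

For $m_Dt\gg1$ the instantaneous damping rate is

$$
\frac{dF}{dt}=\alpha T\Big[\ln m_Dt+\gamma_E+\delta-\frac\epsilon2\sum_{n\ge1}\frac{h'(\tau/n)}{n^2}\Big]. \tag{32}
$$

It contains no term of order $e^3T$. The collinear photons introduce a second time scale, their formation time $4\pi T/m_\infty^2$, and there are two limits.

For $\tau\ll1$ we have $h'(x)\simeq1-\gamma_E-\ln x$. The coefficient of $\ln t$ in Eq. (32) is then

$$
\alpha T\Big(1+\frac{N_fe^2}{144}\Big).
$$

The lifetime corresponds to $\tau\simeq N_f/[6\ln(1/e)]$. At that time the function $H$ is of the same order as the term containing $\delta$, and both must be kept.

For $\tau\gg1$ the coefficient of $\ln t$ returns to $\alpha T$, and $H\simeq\frac12\ln^2\tau$. By Eq. (21), this double logarithm comes from photons whose phase has been shifted by the thermal mass, as in the Ter-Mikaelian effect. For $N_f=1$ the terms proportional to $t\ln t$ and $t$ are $\alpha Tt\,[\ln\omega_pt+C]$, with

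$$
C=0.12652\ldots+\frac{e^2}{12\pi^2}\Big[\Big(\frac{\pi^2}{6}-1\Big)\ln\frac1e-0.2644\Big]+\frac{\sqrt3\,e^3}{8\pi^3}+O(e^4). \tag{33}
$$

This replaces the undetermined $O(e)$ in Eq. (1). At $e\simeq0.3$ the new terms add up to about $6\times10^{-4}$. The constant of Blaizot and Iancu is thus much more accurate than its stated error suggests, provided the coupling is evaluated at $\bar\mu=\pi T{\rm e}^{-\gamma_E}$.

The corrected exponent still grows like $t\ln t$. The power-law tail of the model in Ref. [4] therefore does not appear at this order in the recoilless limit.

Our results refer to that limit, and we make no claim about $t\to\infty$ at fixed $M$. For an electron of energy $E\sim T$, recoil, Compton scattering, annihilation and bremsstrahlung contribute further terms of order $e^4T$. These depend on $E/T$ and have not been calculated here.
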